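\documentclass[11pt]{article}

\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\NB}{\operatorname{NB}}
\newcommand{\POIS}{\operatorname{Poisson}}
\newcommand{\SEQ}{\textsc{Seq}}
\newcommand{\MSET}{\textsc{MSet}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

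\begin{document}

\title{Optimal Sampling of Bose--Einstein Condensates\\ with Any Number of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bernstein, Fahrbach, and Randall showed that a uniformly random Bose--Einstein
condensate of energy $n$ can be generated in expected $O(n^{1.625})$ time, given
real arithmetic, numerical oracles, and at least $n$ particles. We give an exact
sampler that runs in expected $O(n^{3/4})$ time, which is optimal. It uses only
integer arithmetic and fair random bits, and the number of bits it reads is
asymptotic to the entropy of its output. We also remove the assumption on the
number of particles. For weighted partitions given by any nonconstant
polynomial, with any size and any bound on the number of summands, the expected
running time is linear in the entropy, up to an additive polylogarithmic term.
The main idea is to isolate a constant fraction of the particles that behaves
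like a uniform integer composition and can absorb the energy fluctuations of all
the others.
\end{abstract}

\section{Introduction}

When an ideal gas of bosons in a trap has little energy per particle, a positive
fraction of the particles occupies the ground state and forms a
\emph{Bose--Einstein condensate} (BEC). If the gas is isolated, its particle
number $m$ and energy $n$ are fixed and all configurations are equally likely.
This is the \emph{microcanonical ensemble}. It is harder to simulate than the
\emph{grand canonical ensemble}, in which both quantities fluctuate and the
occupation numbers of different states are independent.

\emph{Boltzmann sampling}~\cite{AT94,DFLS04,FFP07} passes from the second
ensemble to the first by drawing configurations until one has the required size.
Its cost is the cost of a trial times the number of trials, and the second
factor is usually a power of $n$. For integer partitions, Arratia and
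DeSalvo~\cite{AD16} removed this factor with \emph{probabilistic
divide-and-conquer} and obtained an $O(\sqrt n)$ sampler in a unit-cost model.
Their recursion evaluates acceptance probabilities with the
Hardy--Ramanujan--Rademacher formula. Simpler variants apply to many other
classes and remove part of the rejection cost~\cite{AD16,DeS14,DeS16}.

Bernstein, Fahrbach, and Randall~\cite{BFR18} analyzed Boltzmann sampling for
BECs in the low-temperature regime $m\ge n$. They obtained expected time
$O(n^{1.625})$ and space $O(n)$, and we know of no better published bound. For
weighted partitions given by a polynomial of degree $r$, their time bound is
$O(n^{r+1+(r+3)/(2r+4)})$. Both results assume real arithmetic and oracles for
generating functions and root finding, and they left a finite-precision analysis
open. In this paper we determine the complexity of the problem, without these
assumptions and for every $m$.

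\subsection{Bose--Einstein Condensates}

A boson in a three-dimensional isotropic harmonic trap has a state in
$\Z_{\ge0}^3$, and its energy is the sum of the coordinates. There are thus
$b_k=\binom{k+2}{2}$ states of energy $k$. The excited particles of a
configuration form an object of the class $\MSET(\MSET_{\ge1}(3\cZ))$, which
following~\cite{BFR18} we call a BEC.

More generally, a \emph{positive integer sequence of degree $r$} is a sequence
of positive integers $b_k=p(k)$, $k\ge1$, where $p$ is a polynomial of degree
$r$. A \emph{weighted partition} is a finite multiset of summands, where a
summand of size $k$ has one of $b_k$ types. Its \emph{Young diagram} records the
number $\nu_k$ of summands of each size $k$. Let $\Omega_{m,n}$ be the set of
weighted partitions of size $n$ with at most $m$ summands. Putting the unused
particles in the ground state identifies $\Omega_{m,n}$ with the microcanonical
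ensemble. We may assume $1\le m\le n$, and $m=n$ is the setting
of~\cite{BFR18}. Throughout,
\[
  d=r+1,\qquad H=\log_2|\Omega_{m,n}|,\qquad M=\min\{m,\,n^{d/(d+1)}\}.
\]

\subsection{Results}

We use a random access machine with unbounded memory, in which an operation on
$O(\log n)$-bit integers costs one unit and so does each fair random bit. The
sequence $(b_k)$ is fixed, constants may depend on it, and $\tO$ hides powers of
$\log n$. A weighted partition is returned as a list of its distinct summands
with their multiplicities, and a Young diagram as a list of the pairs
$(k,\nu_k)$ with $\nu_k>0$. All of our samplers are exact.

\begin{restatable}{theorem}{becthm}\label{thm:bec}
A uniformly random Bose--Einstein condensate of size $n$ can be generated in
expected $O(n^{3/4})$ time and space, using $(1+\tO(n^{-1/4}))H$ random bits in
expectation. Every exact sampler reads at least $H=\Theta(n^{3/4})$ random bits
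in expectation.
\end{restatable}

This is a case of a theorem that is uniform in the number of particles, and so
holds on both sides of the condensation transition.

\begin{restatable}{theorem}{generalthm}\label{thm:general}
Fix a positive integer sequence of degree $r$. For all $1\le m\le n$, a
uniformly random element of $\Omega_{m,n}$ can be generated using
$H+\tO(\sqrt n)$ random bits in expectation. If $r\ge1$, the expected running
time is
\[
  O(H)+\tO(1)=O\bigl(n^{(r+1)/(r+2)}\bigr).
\]
If $r=0$, it is $\tO(\min\{m,\sqrt n\})$.
\end{restatable}

Observables such as the condensate fraction depend only on the Young diagram,
which can be sampled faster still.

\begin{restatable}{theorem}{diagramthm}\label{thm:diagram}
Fix a positive integer sequence of degree $r$. For all $1\le m\le n$, the Young
diagram of a uniformly random element of $\Omega_{m,n}$ can be generated in
expected time $\tO(\min\{M,n/M\})$. For Bose--Einstein condensates of size $n$
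this is $\tO(n^{1/4})$.
\end{restatable}

By Proposition~\ref{prop:output}, the time in Theorem~\ref{thm:bec} matches the
length of the output list, so it is optimal in the real-arithmetic model too.
The time in Theorem~\ref{thm:diagram} matches the length of its output up to
logarithmic factors. For unrestricted integer partitions ($b_k=1$ and $m=n$) we
do not improve the unit-cost bound of~\cite{AD16}.

\subsection{Techniques}

Our rejection step is an instance of probabilistic
divide-and-conquer~\cite{AD16}: one part of the object is sampled freely, and
is accepted with probability proportional to the chance that the other part
completes it. Bassino and Sportiello~\cite{BS18} used this principle to obtain
constant rejection rates for other sum-constrained variables. We follow
Devroye~\cite{Dev12} in sampling only counts during the trials and building the
object afterwards. Carayol and Rotondo~\cite{CR26} recently combined the two
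ideas for mappings and surjections, uniformly in two parameters, in a
real-arithmetic model.

These ideas can already be used to lower the exponent of~\cite{BFR18}, by
completing with the multiplicity of a single summand as
in~\cite{AD16,DeS14}. For BECs, however, that multiplicity fluctuates on the
scale $n^{1/4}$ and the energy on the scale $n^{5/8}$, so order $n^{3/8}$ trials
remain. We instead extract from the Poisson form of the multiset
construction~\cite{FFP07} a group of $\Theta(M)$ particles whose total energy is
negative binomial. For $r\ge2$, completing with this group takes $O(1)$ trials,
even though energy and particle number are both prescribed. The analysis uses
log-concavity and exponential tilting in place of a local limit theorem. A
bijection on words then yields the Young diagram of the group without listing
its particles.

Finally, types are assigned by sampling random subsets. Like Bodini and
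Durand~\cite{BD26}, who build on~\cite{BBHL15}, we draw independent letters,
repair their count, and recycle unused randomness~\cite{DHS26,DS26}. Their time
bound is linear in the ground set, in a stricter bit model. We need time linear
in the entropy, so we give a variant that skips over gaps.

\section{Preliminaries}

We write $f\lesssim g$ for $f=O(g)$ and $f\asymp g$ for $f=\Theta(g)$, uniformly
in $m$ and $n$. The distribution $\NB(a,x)$ gives mass
$\binom{k+a-1}{k}x^k(1-x)^a$ to $k\ge0$. It is the law of a sum of $a$
independent geometric variables with law $\NB(1,x)$, and $\NB(0,x)$ is the point
mass at $0$.

\subsection{Boltzmann Sampling}

Let $\cB$ be the class of summands and let $B(z)=\sum_{k\ge1}b_kz^k$. A
\emph{state} is a summand or the ground state, which has size $0$. We put
$b_0=1$.

\begin{definition}
Let $w=e^{-\eps}$ and $\lambda=e^{-\delta}$ with $\eps,\delta>0$. Under the
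\emph{Boltzmann distribution} $\P_{\eps,\delta}$, the states $\beta$ have
independent multiplicities with laws $\NB(1,w\lambda^{|\beta|})$. We write $G$
for the multiplicity of the ground state, $T$ for the total number of particles
(including $G$), and $U$ for the total size.
\end{definition}

A configuration has probability proportional to $w^T\lambda^U$. Conditioning on
$T=m$ and $U=n$ therefore gives the uniform distribution on $\Omega_{m,n}$, and
\begin{equation}\label{eq:count}
  \P_{\eps,\delta}(T=m,\,U=n)=|\Omega_{m,n}|\,e^{-F(\eps,\delta)},
\end{equation}
where
\begin{equation}\label{eq:F}
  F(\eps,\delta)=m\eps+n\delta-\log(1-w)+\sum_{j\ge1}\frac{w^jB(\lambda^j)}{j}.
\end{equation}
Every term of $F$ is nonnegative and convex in $(\eps,\delta)$, and
$\nabla F=(m-\E T,\,n-\E U)$. With $B_i(x)=\sum_{k\ge1}k^ib_ke^{-kx}$,
differentiation gives
\begin{equation}\label{eq:moments}
\begin{aligned}
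  \E T&=\frac{w}{1-w}+\sum_{j\ge1}w^jB_0(j\delta),
  &\E U&=\sum_{j\ge1}w^jB_1(j\delta),\\
  \Var T&=\frac{w}{(1-w)^2}+\sum_{j\ge1}jw^jB_0(j\delta),\qquad
  &\Var U&=\sum_{j\ge1}jw^jB_2(j\delta).
\end{aligned}
\end{equation}
Since $b_k\asymp k^{d-1}$, comparison with an integral shows that for $i=0,1,2$,
\begin{equation}\label{eq:B}
  B_i(x)\lesssim x^{-d-i}e^{-x/2}\quad(x>0),\qquad
  B_i(x)\asymp x^{-d-i}\quad(0<x\le1).
\end{equation}

\subsection{Symbolic Method}

A \emph{cone} is a class $\cZ^s\times\SEQ(\cZ)^g$. Its objects are the vectors
in $\Z_{\ge0}^g$, and the size of a vector is $s$ plus the sum of its
coordinates.

\begin{lemma}\label{lem:cones}
The class $\cB$ is isomorphic to a finite sum of cones. That is,
\[
  B(z)=\sum_{c=1}^{\ell}\frac{z^{s_c}}{(1-z)^{d_c}}
\]
for integers $s_c\ge1$ and $0\le d_c\le d$, where $d_1=d$.
\end{lemma}

\begin{proof}
The forward differences $\Delta^ip$, $0\le i\le r$, have positive leading
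coefficients. Choose $k_0\ge1$ such that all the integers $\Delta^ip(k_0)$ are
positive. Newton's formula $p(k_0+x)=\sum_i\Delta^ip(k_0)\binom xi$ gives
\[
  B(z)=\sum_{1\le k<k_0}b_kz^k
  +\sum_{i=0}^r\Delta^ip(k_0)\frac{z^{k_0+i}}{(1-z)^{i+1}}.
\]
List each term as many times as its coefficient.
\end{proof}

For BECs we can take $B(z)=z/(1-z)^3+z/(1-z)^2+z/(1-z)$.

Next we use the Poisson decomposition behind the multiset sampler
of~\cite{FFP07}. If $Y_j\sim\POIS(x^j/j)$ are independent, then
$\sum_jjY_j\sim\NB(1,x)$, as one sees from the probability generating
functions. Call $j$ copies of a summand $\beta$ a \emph{$j$-packet}. The excited
particles can thus be generated by taking independent
$\POIS(w^j\lambda^{j|\beta|}/j)$ numbers of $j$-packets of each $\beta$.

Let \emph{group} $(c,j)$ consist of the $j$-packets from cone $c$. The groups
are independent, and the number of packets in group $(c,j)$ is
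\begin{equation}\label{eq:N}
  N_{c,j}\sim\POIS(\mu_{c,j}),\qquad
  \mu_{c,j}=\frac{w^j\lambda^{js_c}}{j(1-\lambda^j)^{d_c}}.
\end{equation}
Given $N_{c,j}$, the packets, listed in random order, are independent vectors
with independent $\NB(1,\lambda^j)$ coordinates. The sum of all their
coordinates is therefore
\begin{equation}\label{eq:S}
  S_{c,j}\sim\NB(d_cN_{c,j},\lambda^j).
\end{equation}

\begin{definition}
The \emph{outline} consists of $G$ and the pairs $(N_{c,j},S_{c,j})$.
\end{definition}

\begin{lemma}\label{lem:outline}
We have $T=G+\sum_{c,j}jN_{c,j}$ and $U=\sum_{c,j}j(s_cN_{c,j}+S_{c,j})$. Given
the outline, the groups are independent, and the coordinates in group $(c,j)$
form a uniform weak composition of $S_{c,j}$ into $d_cN_{c,j}$ parts.
\end{lemma}

\begin{proof}
The formulas count the particles and the size of each group. The joint mass
function of independent $\NB(1,x)$ variables depends only on their sum.
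\end{proof}

\subsection{Log-Concave Distributions}

A mass function $f$ on $\Z$ is \emph{log-concave} if its support is an interval
and $f(x)^2\ge f(x-1)f(x+1)$ for all $x$. Poisson, negative binomial, and
hypergeometric distributions are log-concave. So is the law of $T$, because the
property is preserved by convolutions and limits.

\begin{theorem}[{\cite[Theorem 1.1]{BMM22}}]\label{thm:bmm}
A log-concave mass function $f$ with variance $\sigma^2$ satisfies
$\max_xf(x)\le2/\sqrt{1+4\sigma^2}$. In particular, $\max_xf(x)\le1/\sigma$.
\end{theorem}

We need two standard consequences.

\begin{lemma}\label{lem:logconcave}
Let $f$ be log-concave with mean $u$ and variance $\sigma^2$, and let
$s=1+\sigma$.
\begin{enumerate}
\item[(a)] For all $x$, we have $f(x)\lesssim s^{-1}2^{-|x-u|/(13s)}$.
\item[(b)] If $u$ is an integer and $\sigma\ge4$, then $f(u)\ge64^{-3}/\sigma$.
\end{enumerate}
\end{lemma}

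\begin{proof}
(a) By Chebyshev's inequality, some $x_0$ with $|x_0-u|\le2\sigma$ has
$f(x_0)\ge1/(6s)$. Since the total mass is $1$, some $x_1\in(x_0,x_0+13s]$ has
$f(x_1)\le f(x_0)/2$. Log-concavity gives $f(x)\le f(x_0)2^{-(x-x_0)/(13s)}$ for
$x\ge x_1$. The left tail is symmetric, and $f\le2/s$ everywhere by
Theorem~\ref{thm:bmm}.

(b) Let $u+Y$ have law $f$. Theorem~\ref{thm:bmm} gives
$\P(|Y|<\sigma/4)\le3/4$, so $\E[Y;Y>0]=\E|Y|/2\ge\sigma/32$. Also
$\E[Y;Y>64\sigma]\le\sigma/64$. Hence
$\sum_{0<y\le64\sigma}yf(u+y)\ge\sigma/64$, and $f(u+y)\ge64^{-3}/\sigma$ for
some $y>0$. The same holds for some $y<0$, and so for $y=0$ by log-concavity.
\end{proof}

Call a real number \emph{accessible} if it can be computed to within $2^{-t}$ in
time polynomial in $t+\log n$. The next lemma is a finite-precision form of
Devroye's rejection method~\cite{Dev87}.

\begin{lemma}\label{lem:variates}
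A coin with accessible bias can be tossed in expected $\tO(1)$ time. The same
bound holds for drawing a Poisson, negative binomial, or hypergeometric variable
whose integer parameters, mean, and variance are $n^{O(1)}$, and whose real
parameter, if any, has an accessible logarithm.
\end{lemma}

\begin{proof}
Compare the bias with a uniform real number revealed one bit at a time. The
comparison is undecided at precision $t$ with probability $O(2^{-t})$.

For the second claim, use the notation of Lemma~\ref{lem:logconcave} and compute
integers $u'$ and $v$ with $|u'-u|\le1$ and $13s\le v\le26s$. Then
$f(x)\le Kv^{-1}2^{-\lfloor|x-u'|/v\rfloor}$ for an absolute constant $K$. This
envelope has mass $O(1)$, so rejection from it takes $O(1)$ proposals in
expectation. A proposal consists of a sign, a geometric block index, and a
uniform offset. The value $f(x)$ is expressed through $\exp$, $\log$, and
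$\log\Gamma$, so it can be computed to within $2^{-t}$ in time polynomial in
$t+\log n+\log(2+|x|)$~\cite[Chapter 4]{BZ10}. The first claim now applies to
the acceptance test.
\end{proof}

\section{Sampling Bose--Einstein Condensates}

We describe one algorithm for all positive integer sequences. It relies on three
subroutines, given by Lemmas~\ref{lem:few}--\ref{lem:subset} and analyzed in
Section~\ref{sec:subroutines}. The first handles very small systems.

\begin{lemma}\label{lem:few}
A uniform element of $\Omega_{m,n}$ can be generated in expected time polynomial
in $m+\log n$.
\end{lemma}

From now on we may therefore assume that $n$ is sufficiently large and that
$m\ge\log^2n$. In particular $M\ge\log^2n$, so $e^{-\Omega(M)}$ is smaller than
every fixed power of $1/n$. We call the input \emph{sparse} if
$m\le\sqrt n\log^\kappa n$ and \emph{dense} otherwise, where the constant
$\kappa\ge1$ is chosen in Section~\ref{sec:main}.

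\begin{algorithm}[H]
\caption{Uniform sampler for $\Omega_{m,n}$.}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Microcanonical}{$m,n$}
  \State Compute $(\eps,\delta)$ by Lemma~\ref{lem:tuning}
  \State $(G,(N_{c,j},S_{c,j}))\gets\textsc{Outline}(m,n,\eps,\delta)$
  \State $\nu\gets$ empty dictionary with default value $0$
  \For{each $(c,j)$ with $N_{c,j}>0$}
    \For{each pair $(x,y)$ in $\textsc{Histogram}(N_{c,j},d_c,S_{c,j})$}
      \State $\nu_{s_c+x}\gets\nu_{s_c+x}+jy$
    \EndFor
  \EndFor
  \For{each $k$ with $\nu_k>0$}
    \State Output a uniform multiset of $\nu_k$ summands of size $k$
  \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

The procedure \textsc{Outline} samples the outline conditioned on $T=m$ and
$U=n$. It draws every group except $(1,1)$ freely, and uses that group and the
ground state to meet the two constraints. Let $\mu=\mu_{1,1}$, let $\pi$ and
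$f_a$ be the mass functions of $\POIS(\mu)$ and $\NB(a,\lambda)$, and put
\[
  \psi(N,S)=\pi(N)f_{dN}(S),\qquad
  \eta=\frac{2\delta}{\sqrt\mu},\qquad
  q(N)=\frac{\pi(N)}2+\frac{\mathbf 1\{0\le N\le m\}}{2(m+1)}.
\]
Thus $\psi$ is the mass function of $(N_{1,1},S_{1,1})$.

\begin{algorithm}[H]
\caption{Sampler for the outline. A rejection restarts the procedure.}
\label{alg:outline}
\begin{algorithmic}[1]
\Procedure{Outline}{$m,n,\eps,\delta$}
  \State Draw $N_{c,j}$ by \eqref{eq:N} for all $(c,j)\ne(1,1)$, rejecting as
    soon as $T'=\sum jN_{c,j}$ exceeds $m$
  \State Draw the corresponding $S_{c,j}$ by \eqref{eq:S} and set
    $U'\gets\sum j(s_cN_{c,j}+S_{c,j})$
  \If{a fair coin shows heads}
    \State Draw $N\sim q$ and set $G\gets m-T'-N$
  \Else
    \State Draw $G\sim\NB(1,w)$ and set $N\gets m-T'-G$
  \EndIf
  \State $S\gets n-U'-s_1N$; reject if $\min\{G,N,S\}<0$
  \State Accept with probability $w^G\psi(N,S)/(2\eta q(N))$ after heads, or
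    $\sqrt\mu\,\psi(N,S)/\eta$ after tails\label{line:accept}
  \State \textbf{return} the outline with $(N_{1,1},S_{1,1})=(N,S)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

To define \textsc{Histogram}$(N,g,S)$, take a uniform weak composition of $S$
into $gN$ parts and cut it into $N$ blocks of $g$ parts. The procedure must
return a list distributed as the list of pairs $(x,y)$ such that exactly $y>0$
blocks have sum $x$. For $g=0$ this is the single pair $(0,N)$. On sparse inputs
we generate the composition itself, and on dense inputs we use
Algorithm~\ref{alg:histogram}.

\begin{algorithm}[H]
\caption{Block sums of a uniform composition, for $N,g\ge1$.}
\label{alg:histogram}
\begin{algorithmic}[1]
\Procedure{Histogram}{$N,g,S$}
  \State $(h_0,\dots,h_{g-1})\gets(N,0,\dots,0)$;\quad $A\gets S$;\quad
    $D\gets gN$;\quad $t\gets0$;\quad $y_{-1}\gets0$
  \While{$D>0$}
    \State $t\gets t+1$
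    \For{$i=0$ \textbf{to} $g-1$}
      \If{$h_i=A+D$}
        \State $y_i\gets D$
      \Else
        \State $y_i\gets$ number of bars in $h_i$ draws without replacement
          from $A$ stars, $D-1$ bars
      \EndIf
      \State $A\gets A-h_i+y_i$;\quad $D\gets D-y_i$
    \EndFor
    \State Output $(t-g,y_{g-1})$ if $y_{g-1}>0$
    \State $h_i\gets h_i-y_i+y_{i-1}$ for all $0\le i<g$
  \EndWhile
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:histogram}
Algorithm~\ref{alg:histogram} has the required output distribution. It makes at
most $g(g+x)$ hypergeometric draws, where $x$ is the largest block sum it
outputs.
\end{lemma}

By stars and bars, compositions and multisets of types are both encoded by
subsets.

\begin{lemma}\label{lem:subset}
Let $1\le t\le L/2$ and $L\le n^{O(1)}$. A uniform $t$-subset of
$\{1,\dots,L\}$ can be generated in sorted order with either of the following
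expected costs:
\begin{enumerate}
\item[(a)] time $O(t\log n)$;
\item[(b)] time $O(\log\binom Lt)+\tO(1)$ and
  $\log_2\binom Lt+\tO(\sqrt t)$ random bits.
\end{enumerate}
\end{lemma}

We use version (a) on sparse inputs and version (b) on dense inputs.

\subsection{Tuning the Boltzmann Sampler}

The sublevel sets of $F$ are compact in the open quadrant, as one sees from the
first three terms of \eqref{eq:F} and the term $j=1$. Hence $F$ has a minimizer
$(\eps_*,\delta_*)$, at which $\E T=m$ and $\E U=n$. Let $w_*=e^{-\eps_*}$.

\begin{lemma}\label{lem:scale}
The minimizer satisfies
\begin{equation}\label{eq:scale}
  \delta\asymp M/n,\qquad w\delta^{-d}\asymp M,\qquad \eps\ge1/(2n).
\end{equation}
Every point satisfying \eqref{eq:scale} has $\mu\asymp M$ and
$\eps+\delta\gtrsim M^{-1/d}$.
\end{lemma}

\begin{proof}
We use \eqref{eq:moments} and \eqref{eq:B} at the minimizer. First,
$n=\E U\lesssim w\delta^{-d-1}$, so $\delta\lesssim n^{-1/(d+1)}$. In particular
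$\delta\le1$, and then $n\asymp w\delta^{-d-1}$. Put
$X=w\delta^{-d}\asymp n\delta$. We have $X\lesssim n^{d/(d+1)}$ and
$m=\E T\ge wB_0(\delta)\gtrsim X$, so $X\lesssim M$. Conversely, if $w\ge1/2$
then $\delta\asymp n^{-1/(d+1)}$ and $X\asymp n^{d/(d+1)}\ge M$. If $w<1/2$ then
$M\le m\le2w+2wB_0(\delta)\lesssim X$. Hence $X\asymp M$. The bound on $\eps$
follows from $w/(1-w)\le m\le n$.

Under \eqref{eq:scale} we have $\delta=o(1)$, so $\mu\asymp w\delta^{-d}$.
Moreover, either $\eps\ge\log2$ or $\delta^{-d}\lesssim M$.
\end{proof}

\begin{lemma}\label{lem:tuning}
In time $\tO(M^{1/d})$ we can compute rationals $\eps,\delta$ with $O(\log n)$
bits that satisfy \eqref{eq:scale}, $F(\eps,\delta)\le F(\eps_*,\delta_*)+1$,
and $1-w\le2(1-w_*)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scale}, the minimizer lies in a rectangle with $O(\log n)$-bit
rational corners, of the form
\[
  \delta\asymp M/n,\qquad \eps=\log(n^d/M^{d+1})+O(1),\qquad \eps\ge1/(2n).
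\]
On this rectangle \eqref{eq:scale} holds and $|\nabla F|=O(n)$. Let
$\xi=n^{-d-4}$. The $j$th term of the series in \eqref{eq:F} is at most
$(w\lambda)^{j-1}wB(\lambda)\lesssim Me^{-(j-1)(\eps+\delta)}$, so
$O(M^{1/d}\log n)$ terms determine $F$ to within $\xi$.

Consider ternary search for a convex function of one variable whose values are
known to within $\xi$. A step evaluates the two trisection points and discards
the outer third next to the larger value. By convexity, this raises the minimum
over the remaining interval by at most $2\xi$. With our bounds on the slope and
the interval, $O(\log n)$ steps find a value within $O(\xi\log n)$ of the
minimum. Apply this search in $\eps$ to evaluate the convex function
$\delta\mapsto\min_\eps F(\eps,\delta)$, and apply it again to that function.
After $O(\log^2n)$ evaluations of $F$ we have a point with
\[
  F(\eps,\delta)-F(\eps_*,\delta_*)=O(\xi\log^2n)\le n^{-d-3}.
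\]
On the rectangle, the term $-\log(1-w)$ has second derivative
$w/(1-w)^2\gtrsim n^{-d}$ in $\eps$, and the other terms of $F$ are convex. Thus
$(\eps-\eps_*)^2\lesssim n^{-3}$. It follows that $\eps\le2\eps_*$ and
$1-w\le1-w_*^2\le2(1-w_*)$.
\end{proof}

\subsection{Rejection Rate of Algorithm~\ref{alg:outline}}

Let $\sigma^2$ be the variance of $T$ at the minimizer. Put $R=1$ if $d\ge3$,
$R=\sqrt{\log M}$ if $d=2$, and $R=\sqrt M$ if $d=1$. By \eqref{eq:moments},
\eqref{eq:B}, and Lemma~\ref{lem:scale},
\begin{equation}\label{eq:sigma}
  m\le\sigma^2\lesssim\frac1{(1-w_*)^2}
  +M\sum_{j\ge1}j^{1-d}e^{-(j-1)(\eps_*+\delta_*)/2}
  \lesssim\frac1{(1-w_*)^2}+MR^2\lesssim n^2.
\end{equation}
The law of $T$ need not be close to Gaussian, since the geometric variable $G$
can dominate it. The following bound holds in every regime.

\begin{lemma}\label{lem:local}
At the minimizer, $\P(T=m,\,U=n)\gtrsim\delta_*/(\sigma\sqrt M)$.
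\end{lemma}

\begin{proof}
We omit the stars and put $\theta=\delta/\sqrt M$. Since $\E T=m$,
Lemma~\ref{lem:logconcave}(b) gives
\begin{equation}\label{eq:Tm}
  \P(T=m)\gtrsim1/\sigma.
\end{equation}
It remains to show that $\P(U=n\mid T=m)\gtrsim\theta$.

We first bound the fluctuations of $U$ given $T=m$. For
$\delta'=\delta\pm\theta$, a change of measure gives
\begin{equation}\label{eq:tilt}
  \E\bigl[e^{(\delta-\delta')(U-n)};\,T=m\bigr]
  =e^{F(\eps,\delta')-F(\eps,\delta)}\,\P_{\eps,\delta'}(T=m).
\end{equation}
The derivative $\partial_\delta F$ vanishes at $\delta$, and
$\partial_\delta^2F=\Var U\lesssim w\delta^{-d-2}\asymp\theta^{-2}$ on
$[\delta/2,2\delta]$. So the first factor on the right is $O(1)$.

For the second factor, write $\sigma^2=\sum_{k\ge0}b_kv(\eps+k\delta)$, where
$v(x)=e^{-x}/(1-e^{-x})^2$ is decreasing. We have
$v(\eps+\delta)\le4e^\delta v(\eps+2\delta)$, and for $k\ge2$,
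\[
  b_kv(\eps+k\delta)\lesssim
  b_{\lfloor k/2\rfloor}\,v(\eps+2\lfloor k/2\rfloor\delta).
\]
Summing gives $\sigma^2\lesssim\Var_{\eps,2\delta}T\le\Var_{\eps,\delta'}T$. By
Theorem~\ref{thm:bmm}, the second factor is $O(1/\sigma)$. Adding
\eqref{eq:tilt} over both signs and using \eqref{eq:Tm}, we obtain
$\E[e^{\theta|U-n|}\mid T=m]=O(1)$, and hence
\begin{equation}\label{eq:spread}
  \E\bigl[\,|U-n|\bigm|T=m\bigr]\lesssim1/\theta.
\end{equation}

Now let $\cF$ be the $\sigma$-field generated by the whole outline except
$S_{1,1}$, and let $V=\E[U\mid\cF]$. Since $T$ is $\cF$-measurable, Jensen's
inequality shows that \eqref{eq:spread} holds with $V$ in place of $U$. By
Markov's inequality, there is a constant $K$ with
$\P(|V-n|\le K/\theta\mid T=m)\ge1/2$. The Chernoff bound and \eqref{eq:Tm} give
\[
  \P(N_{1,1}\notin[\mu/2,2\mu]\mid T=m)\lesssim\sigma e^{-\mu/8}=o(1).
\]
Thus the $\cF$-measurable event
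$E=\{|V-n|\le K/\theta,\ \mu/2\le N_{1,1}\le2\mu\}$ has probability at least
$1/4$ given $T=m$.

Condition on $\cF$ and suppose $E$ holds. Then $S_{1,1}$ has mass function $f_a$
with $a=dN_{1,1}\asymp M$. Its mean is
$u=a\lambda/(1-\lambda)\asymp\sqrt M/\theta$, and its standard deviation is
$\sqrt{a\lambda}/(1-\lambda)\asymp1/\theta$. We have $U=n$ exactly when
$S_{1,1}=u+n-V$. Choose a constant $K'\ge K$ so that, by Chebyshev's inequality,
the window $|x-u|\le K'/\theta$ has mass at least $1/2$. In this window,
\[
  \frac{f_a(x+1)}{f_a(x)}=\frac{\lambda(x+a)}{x+1}
  =1+\frac{(1-\lambda)(u-x)-1}{x+1}=1+O(\theta).
\]
The window has $O(1/\theta)$ points, so $f_a$ varies by a bounded factor across
it and is $\Omega(\theta)$ throughout. Therefore $\P(U=n\mid\cF)\gtrsim\theta$
on $E$, which completes the proof.
\end{proof}

By \eqref{eq:count}, replacing the minimizer with the point of
Lemma~\ref{lem:tuning} loses at most a factor $e$. At both points we therefore
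have
\begin{equation}\label{eq:hit}
  \P(T=m,\,U=n)\gtrsim\eta/\sigma\ge n^{-O(1)}.
\end{equation}

\begin{lemma}\label{lem:rejection}
With the parameters of Lemma~\ref{lem:tuning}, Algorithm~\ref{alg:outline}
returns the outline conditioned on $T=m$ and $U=n$. In expectation it makes
$O(R)$ trials and runs in time $\tO(M^{1/d})$.
\end{lemma}

\begin{proof}
We first check that the two numbers in line~\ref{line:accept} are at most $1$.
If $N\ge\mu/2$, then Theorem~\ref{thm:bmm} and $\lambda\ge1/2$ give
$f_{dN}(S)\le(1-\lambda)/\sqrt{dN\lambda}\le\eta$. This suffices, because
$\pi(N)\le2q(N)$ and $\pi(N)\le1/\sqrt\mu$. If $N<\mu/2$, then
$\psi(N,S)\le e^{-\mu/8}=n^{-\omega(1)}$. Line~\ref{line:accept} is reached only
if $0\le N\le m$, so $2q(N)\ge1/(m+1)$ and the other factors are at most
$n^{O(1)}$. This lower bound on $q(N)$ also shows that both numbers are
accessible.

Fix an outline $o$ with $T=m$ and $U=n$, and let $P'$ be the probability of its
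entries for the groups other than $(1,1)$. Its Boltzmann probability is
$\P(o)=P'(1-w)w^G\psi(N,S)$. One trial returns $o$ with probability
\[
  \frac{P'}2\left(q(N)\frac{w^G\psi(N,S)}{2\eta q(N)}
  +(1-w)w^G\frac{\sqrt\mu\,\psi(N,S)}{\eta}\right)
  =\frac{\P(o)}{2\eta}\left(\frac1{2(1-w)}+\sqrt\mu\right).
\]
This is proportional to $\P(o)$, which proves correctness. Sum over $o$ and use
\eqref{eq:hit}, \eqref{eq:sigma}, and $1-w\le2(1-w_*)$. A trial succeeds with
probability
\[
  \gtrsim\frac{(1-w_*)^{-1}+\sqrt M}{\sigma}\gtrsim\frac1R.
\]

It remains to draw the infinitely many variables $N_{c,j}$. We use Poisson
thinning~\cite{LS79}, as in the oracle-free samplers of~\cite{BNV26,Pey26}. By
\eqref{eq:B}, there is an integer constant $K$ with
$\mu_{c,j}\le w^jB_0(j\delta)/j\le KMj^{-d-1}$. Let
$J=\lceil M^{1/(d+1)}\rceil$, and draw the variables with $j<J$ directly. For
each $c$, create $\POIS(2KJ)$ points. Each point chooses $i\ge0$ with
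probability $2^{-i-1}$, and then a uniform integer $j\in[2^iJ,2^{i+1}J)$. The
numbers of points at the various $j$ are independent Poisson variables with
means $K4^{-i}\ge\mu_{c,j}$. Keeping each point with probability
$4^i\mu_{c,j}/K$ produces the $N_{c,j}$ for $j\ge J$.

A point costs expected time polynomial in $i+\log n$, and $O(J)$ groups are
nonempty in expectation. By Lemma~\ref{lem:variates}, a trial costs $\tO(J)$ in
expectation. Wald's identity bounds the total by $\tO(RM^{1/(d+1)})$, which is
$\tO(M^{1/d})$ for every $d\ge1$.
\end{proof}

\subsection{Proving the Main Theorems}\label{sec:main}

We begin by estimating the entropy.

\begin{lemma}\label{lem:entropy}
We have $M\lesssim H\lesssim n^{d/(d+1)}$. If $d\ge2$ and the input is sparse,
then $H\gtrsim m\log n$.
\end{lemma}

\begin{proof}
By \eqref{eq:count} and \eqref{eq:B},
$\log|\Omega_{m,n}|\le F(1/n,n^{-1/(d+1)})\lesssim n^{d/(d+1)}$. By
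\eqref{eq:count} and \eqref{eq:hit},
\[
  \log|\Omega_{m,n}|\ge m\eps_*+n\delta_*-O(\log n),
\]
and $n\delta_*\asymp M\ge\log^2n$. On a sparse input with $d\ge2$ we have
$w_*\asymp M^{d+1}/n^d\le n^{-1/3}$, so $\eps_*\gtrsim\log n$.
\end{proof}

\diagramthm*

\begin{proof}
Run Algorithm~\ref{alg:main} without its last loop. A packet in group $(c,j)$
with coordinate sum $x$ contributes $j$ summands of size $s_c+x$. By
Lemmas~\ref{lem:outline}, \ref{lem:histogram}, and~\ref{lem:rejection}, the
histograms have their Boltzmann law conditioned on $T=m$ and $U=n$, so $\nu$ has
the required distribution. Tuning and sampling the outline take time
$\tO(M^{1/d})$, and $M^{1/d}\le\min\{M,n/M\}$.

On a sparse input the compositions have at most $dm$ parts in total. Generating
them by Lemma~\ref{lem:subset}(a) and tallying the block sums takes expected
time $O(m\log n)$. Here $m=\tO(\min\{M,n/M\})$, because
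$\min\{m,\sqrt n\}\le M\le m\le\sqrt n\log^\kappa n$.

On a dense input $M\ge\sqrt n$, so the minimum is $n/M$. Let $\Lambda$ be the
sum, over the nonempty groups, of the largest summand size in the group. By
Lemmas~\ref{lem:variates} and~\ref{lem:histogram}, the histograms take expected
time $\tO(\E\Lambda)$. Put $y=\delta^{-1}\log^2n$. Before conditioning, the
expected number of packets of total size greater than $y$ is
\[
  \sum_{jk>y}\frac{b_kw^je^{-jk\delta}}{j}
  \le e^{-y\delta/2}\sum_{j\ge1}\frac{w^jB_0(j\delta/2)}{j}
  \lesssim Me^{-(\log^2n)/2}.
\]
By \eqref{eq:hit}, the conditional probability that such a packet exists is
$n^{-\omega(1)}$. If none exists then $\Lambda\le\ell\sum_{j\le m}y/j$, and in
any case $\Lambda\le n$. Under the conditional law we thus have
\begin{equation}\label{eq:Lambda}
  \E\Lambda=\tO(1/\delta)=\tO(n/M).\qedhere
\end{equation}
\end{proof}

\generalthm*

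\begin{proof}
Given its Young diagram, a uniform element of $\Omega_{m,n}$ consists of
independent uniform multisets of types, one for each size. So
Algorithm~\ref{alg:main} is correct. For $\nu_k>0$, put $L_k=\nu_k+b_k-1$ and
$t_k=\min\{\nu_k,b_k-1\}$. The multiset for size $k$ corresponds to a word with
$\nu_k$ stars and $b_k-1$ bars. We sample the $t_k$ positions of the rarer
letter, and read off the types and multiplicities in time $O(1+t_k)$. Counting
the weighted partitions with diagram $\nu$ gives
\begin{equation}\label{eq:fiber}
  \sum_k\log_2\binom{L_k}{t_k}\le H.
\end{equation}
Since $\sum_kk\nu_k=n$, the Cauchy--Schwarz inequality gives
$\sum_k\sqrt{t_k}\le(n\sum_{k\le n}1/k)^{1/2}=\tO(\sqrt n)$.

The diagram takes $\tO(\sqrt n)$ random bits by Theorem~\ref{thm:diagram}. By
Lemma~\ref{lem:subset}, the types take $O(m\log n)=\tO(\sqrt n)$ bits on a
sparse input and $H+\tO(\sqrt n)$ bits on a dense input. This proves the bound
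on random bits.

On a sparse input the total expected time is $\tO(M^{1/d})+O(m\log n)$. On a
dense input at most $\Lambda$ sizes occur, so by \eqref{eq:Lambda},
\eqref{eq:fiber}, and Lemma~\ref{lem:subset}(b) it is
\[
  O(H)+O\bigl((n/M)\log^{\kappa}n\bigr)
\]
for an exponent $\kappa\ge1$ that does not depend on the threshold between
sparse and dense inputs. We use this $\kappa$ to define the threshold.

Suppose $d\ge2$. Then $\tO(M^{1/d})\le M+\tO(1)$. On dense inputs
$M\ge\sqrt n\log^\kappa n$, so $(n/M)\log^\kappa n\le M$. By
Lemma~\ref{lem:entropy}, both running times are $O(H)+\tO(1)$, and
$H=O(n^{d/(d+1)})$. Now suppose $d=1$. Sparse inputs have $m=\tO(M)$, and dense
inputs have $M=\sqrt n$ and $H\lesssim\sqrt n$. Both running times are then
$\tO(M)$.
\end{proof}

\becthm*

\begin{proof}
Take $d=3$ and $m=n$ in Theorem~\ref{thm:general}. Lemma~\ref{lem:entropy} gives
$H\asymp n^{3/4}$, and the space used is at most proportional to the time. The
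lower bound is the theorem of Knuth and Yao~\cite{KY76} that an exact sampler
reads, in expectation, at least as many fair bits as the entropy of its output.

A type $0\le i<b_k$ is converted to a state in constant time. Write
$i=(k+2)x+y$ with $0\le y\le k+1$, replace $(x,y)$ by $(k-x,k+1-y)$ if $x+y>k$,
and return $(x,y,k-x-y)$. This is a bijection, since the replacement is the
involution $i\mapsto2b_k-1-i$, which exchanges the conditions $x+y\le k$ and
$x+y>k$.
\end{proof}

The space bound in~\cite{BFR18} holds in the worst case. For $d\ge2$, our
algorithm uses $O(n^{d/(d+1)})$ words in the worst case, apart from scratch
space for multiprecision arithmetic, which their model does not charge. Indeed,
an outline or diagram has $O(\sqrt n)$ nonzero entries, and the compositions on
a sparse input have $\tO(\sqrt n)$ parts. The subset sampler below holds
$O(t_k+\sqrt n)$ words, and $\sum_kt_k\le\sum_{k\le x}b_k+n/x\lesssim
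n^{d/(d+1)}$ for $x=n^{1/(d+1)}$.

We end this subsection with the lower bounds on the length of the output.

\begin{proposition}\label{prop:output}
If $m\ge\log^2n$, then with probability $1-o(1)$ a uniform element of
$\Omega_{m,n}$ has $\Omega(M)$ distinct summands and $\Omega(\min\{M,n/M\})$
distinct summand sizes.
\end{proposition}

\begin{proof}
Under the Boltzmann distribution at the minimizer, each count is a sum of
independent indicators. The first has mean $wB(\lambda)\asymp M$. Each size
$k\in[1/\delta,2/\delta]$ occurs with probability at least
$1-\exp(-b_kw\lambda^k)\gtrsim\min\{1,M\delta\}$, so the second has mean
$\Omega(\min\{M,n/M\})$. Both means are $\Omega(\log^2n)$. By the Chernoff
bound, each count is below half its mean with probability $n^{-\omega(1)}$, and
by \eqref{eq:hit} this remains true after conditioning.
\end{proof}

\subsection{Analysis of the Subroutines}\label{sec:subroutines}

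For few particles we use the recursive method of Nijenhuis and
Wilf~\cite{NW78}, with the recursion on the number of particles.

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Let $Z_i(z)$ count the multisets of $i$ states by size. Each such multiset
arises in exactly $i$ ways by adding $j\ge1$ copies of one state to a multiset
of $i-j$ states. Hence $Z_0=1$ and
\begin{equation}\label{eq:newton}
  iZ_i(z)=\sum_{j=1}^i\bigl(1+B(z^j)\bigr)Z_{i-j}(z).
\end{equation}
Choose $j\ge1$ and $k\ge0$ with probability proportional to
$b_k[z^{n-jk}]Z_{m-j}(z)$, take $j$ copies of a uniform state of size $k$, and
recurse on $(m-j,n-jk)$. By the same count and induction, the result is uniform.
We can choose $(j,k)$ by a scan over $j$ and a binary search over $k$, provided
we can compute the tail sums
\[
  \sum_{k\ge K}b_k[z^{n-jk}]Z_{m-j}(z)
  =[z^{n-jK}]\Bigl(Z_{m-j}(z)\sum_{l\ge0}b_{K+l}z^{jl}\Bigr).
\]

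For every $K\ge0$, the product $(1-z)^d\sum_lb_{K+l}z^l$ is a polynomial of
degree at most $d$. Let $D(z)=\prod_{j\le m}(1-z^j)^d$. By \eqref{eq:newton} and
induction, $D^iZ_i$ is a polynomial of degree at most $i\deg D$ for $i\le m$.
So $D^m$ times the series in parentheses is a polynomial of degree $O(m^3)$.
The coefficients of that series therefore obey an integer linear recurrence of
order $O(m^3)$, and its $O(m^3)$ initial terms can be computed from
\eqref{eq:newton}. The required coefficient is at most $n^{O(m)}$. We obtain it
in time polynomial in $m+\log n$ by repeatedly squaring the companion matrix
modulo a power of two that exceeds this bound.
\end{proof}

Algorithm~\ref{alg:histogram} rests on a second way to encode a composition by
stars and bars, in which the blocks are interleaved.

\begin{proof}[Proof of Lemma~\ref{lem:histogram}]
Write a block $(x_1,\dots,x_g)$ as $x_1$ stars and a bar, then $x_2$ stars and a
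bar, and so on. Merge the $N$ words in rounds. In round $t$, order the
unfinished blocks by the number of bars they emitted in earlier rounds, breaking
ties by index, and let each emit its $t$th letter. The merged word has $S$ stars
and $gN$ bars, and it ends in a bar.

Conversely, the letters of any such word can be dealt to $N$ blocks by the same
rule, a block being finished when it receives its $g$th bar. All blocks are
finished exactly when $gN$ bars have been dealt, which happens at the last
letter. Merging is therefore a bijection. For a uniform composition, all letters
of the merged word but the last are thus in uniformly random order.

In Algorithm~\ref{alg:histogram}, $A$ and $D$ count the unread stars and bars,
and $h_i$ counts the blocks that have $i$ bars at the start of the round. These
blocks receive the next $h_i$ letters. If those are all the unread letters, they
contain $D$ bars. Otherwise, given the letters read so far, they are a sample
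without replacement from $A$ stars and $D-1$ bars. So $y_i$ has the law of the
number of these blocks that receive a bar. A block that finishes in round $t$
has $t-g$ stars, which gives both the output rule and the number of rounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subset}]
Suppose a random subset is uniform given its size. We \emph{repair} it by
deleting uniform elements while it has more than $t$, and inserting uniform new
elements while it has fewer. The result is a uniform $t$-subset. During
insertions, a uniform element of $\{1,\dots,L\}$ is new with probability at
least $1/2$. With a balanced search tree, each change takes expected time
$O(\log L)$. Repairing the empty set proves (a).

For (b), start from a set that contains each element independently with
probability $\rho=t/L$. To bound the space, start over if its size exceeds
$2t+\sqrt n$. This has probability at most $e^{-\sqrt n/3}$, so it adds $O(1)$
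to the expected costs. The tree is built from the sorted set in linear time, and
the repair makes $O(\sqrt t)$ changes in expectation, at cost $\tO(\sqrt t)$.

We generate the starting set from its gaps, which are independent with law
$\NB(1,1-\rho)$. The expected number of gaps drawn is $t+1$. Let
$h=\lceil\log_2(1/\rho)\rceil$ and $x_i=(1-\rho)^{2^i}$. The mass function of a
gap $Y$ factors over its binary digits. Hence its $h$ lowest digits and
$\lfloor Y/2^h\rfloor$ are independent, digit $i$ equals $1$ with probability
$x_i/(1+x_i)$, and $\lfloor Y/2^h\rfloor$ counts the successes before the first
failure of a coin with bias $x_h$. All of these biases lie in $[1/16,1/2]$. The
expected number of tosses is thus $O(th)$, which is both $O(\log\binom Lt)$ and
$O(L)$.

Let $H_2$ be the binary entropy function. A gap and its sequence of tosses
determine each other, and a gap has entropy $H_2(\rho)/\rho$. By the chain rule
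and Wald's identity, the sum of $H_2(\alpha)$ over the biases $\alpha$ of all
tosses has expectation
\begin{equation}\label{eq:tosses}
  (t+1)H_2(\rho)/\rho=LH_2(\rho)+O(\log L)=\log_2\binom Lt+O(\log L).
\end{equation}

We perform the tosses with randomness recycling~\cite{BD26,DHS26,DS26}. In time
$\tO(1)$, precompute for each bias $\alpha$ a rational $\alpha'$ with
$O(\log n)$ bits and $0\le\alpha-\alpha'\le1/(128L)$. Maintain integers $(X,Q)$,
initially $(0,1)$, such that $X$ is uniform on $\{0,\dots,Q-1\}$ given $Q$ and
all earlier outcomes. Before a toss, while $Q<64L$, read a fair bit $b$ and
replace $(X,Q)$ by $(2X+b,2Q)$. Now $Q<128L$, so $a=\lfloor\alpha'Q\rfloor$
satisfies $a\le\alpha Q\le a+2$. There are three cases.
\begin{itemize}
\item If $X<a$, report success and keep $(X,a)$.
\item If $X\ge a+2$, report failure and keep $(X-a-2,\,Q-a-2)$.
\item Otherwise, report success with probability $(\alpha Q-a)/2$ using
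  Lemma~\ref{lem:variates}, and reset to $(0,1)$.
\end{itemize}
The success probability is exactly $\alpha$, and the invariant is preserved. The
third case has probability $O(1/L)$, so its total expected cost is $\tO(1)$.

Each bit $b$ raises $\log_2Q$ by one. Because $\alpha\in[1/16,1/2]$, a toss
lowers $\log_2Q$ in expectation by
\[
  \frac aQ\log_2\frac Qa+\frac{Q-a-2}{Q}\log_2\frac{Q}{Q-a-2}+\frac2Q\log_2Q
  =H_2(\alpha)+O\Bigl(\frac{\log L}{L}\Bigr).
\]
At the end $\log_2Q=O(\log L)$. By \eqref{eq:tosses}, the expected number of
bits $b$ is $\log_2\binom Lt+O(\log L)$. Each such bit, and each toss in the
first two cases, takes constant time. Adding the repair, whose cost
$\tO(\sqrt t)$ is at most $t+\tO(1)$, proves (b).
\end{proof}

\section{Conclusion}

A Bose--Einstein condensate of size $n$ can be sampled exactly in expected time
$\Theta(n^{3/4})$, and its Young diagram in time $\tO(n^{1/4})$. The same
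algorithm handles every particle number and every positive integer sequence of
fixed degree, with Boltzmann parameters of $O(\log n)$ bits. The gain comes from
a single group of particles whose conditional law is explicit and whose
fluctuations are large enough to correct the total energy.

Two questions remain. For $r=0$ our running time is optimal only up to
logarithmic factors, and it would be interesting to remove them in the random
bit model. Also, Lemma~\ref{lem:cones} uses the fact that $b_k$ is a polynomial
in $k$. Traps with an irregular spectrum, such as a cubic box, would need a
different decomposition.

\end{document}
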